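# Sublinear spread complexity and algebraic Krylov tails in a many-body localised spin chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work by Pain, Logan and Roy indicates that, in a strongly disordered Ising chain, the infinite-time Krylov spread complexity of a product state grows as $N^\alpha$ with $\alpha<1$, where $N$ is the Fock-space dimension. We prove sublinear scaling for the interacting chain with all couplings random, at fixed large disorder $W$ and for arbitrarily long chains. The only assumption is limited level attraction, on which the existing proofs of many-body localisation in this model also rest. With probability tending to one, the complexity lies between $N^{c/W^2}$ and $2N^{W^{-\kappa}}$, for constants $c,\kappa>0$. The upper bound holds at every time. We also bound the probability of lying beyond Krylov site $n$ above and below by powers of $n$, which excludes a stretched-exponential far tail. The main ingredient is a level-spacing estimate: the eigenstates that carry the initial state are separated by an inverse power of the size of a small Hamming ball, a scale exponentially larger than the many-body level spacing.

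## I. Introduction

A many-body localised (MBL) chain is described in real space by quasi-local integrals of motion [1,2]. In Fock space its eigenstates are multifractal, occupying exponentially many configurations but a vanishing fraction of the total [3]. The real-space picture now has a mathematical basis. Imbrie [4] proposed a derivation of it from the assumption of limited level attraction (LLA). Proofs under that assumption have recently been given by De Roeck, Hannani and Huveneers [5] and by Borgnia *et al.* [6]. The latter also derive area laws, bounded energy transport and logarithmic light cones.

A third description uses the Krylov chain generated from the initial state. The mean position on this chain is the spread complexity [7], which has been studied numerically as a probe of MBL [8,9]. Pain, Logan and Roy [9] found by exact diagonalisation that its disorder-averaged infinite-time value is proportional to $N=2^L$ at weak disorder, and to $N^\alpha$ with $\alpha<1$ at strong disorder. They described the long-time Krylov profile by a stretched exponential and gave a phenomenological theory for it. We know of no derivation of these findings for an interacting chain.

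The question addressed here is which of the strong-disorder findings survive as $L\to\infty$. Multifractality does not settle this, because Krylov vectors are polynomials in the Hamiltonian and distinguish eigenstates only by their energies. Suppose two levels each carry almost half of the initial state, and all other weights are nonzero. If the two levels are made to approach each other, their antisymmetric combination becomes the last Krylov vector and the complexity is of order $N$. Level spacings must therefore be controlled. LLA for the whole chain guarantees only spacings smaller than $1/N$, which is of no use for a sublinear bound.

We show that the contributing eigenstates are much better separated than this. It follows that the complexity is sublinear at all times, with an exponent that vanishes as $W\to\infty$. We also show that the exponent is positive and that the far tail of the profile is algebraic.

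Section II relates the Krylov profile to spectral data. Section III specifies the model and the results we use from Ref. [5]. Section IV states the theorem and reduces it to three propositions, which are proved in Secs. V and VI. Section VII discusses what remains open, and an appendix collects the probability estimates.

## II. Krylov spread complexity

Let $|k_0\rangle,|k_1\rangle,\dots$ be obtained by orthonormalising $|I\rangle,H|I\rangle,H^2|I\rangle,\dots$, and put $c_n(t)=\langle k_n|e^{-iHt}|I\rangle$. Define

$$
P_n(t)=\sum_{m\ge n}|c_m(t)|^2,\qquad S_K(t)=\sum_n n|c_n(t)|^2=\sum_{n\ge1}P_n(t). \tag{1}
$$

Write $w_E=|\langle E|I\rangle|^2$ for the weight of the eigenstate $|E\rangle$. For a simple spectrum, the infinite-time averages are

$$
\Lambda_n=\sum_E w_E|\langle k_n|E\rangle|^2,\qquad P_{n,\infty}=\sum_{m\ge n}\Lambda_m,\qquad S_{K,\infty}=\sum_n n\Lambda_n .
$$

The numbers $\sum_{m<n}|\langle k_m|E\rangle|^2$ lie in $[0,1]$, and their sum over $E$ is at most $n$. This gives Ky Fan's inequality

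$$
1-P_{n,\infty}\le \text{sum of the } n \text{ largest weights}. \tag{2}
$$

For upper bounds we use the standard connection between Krylov spaces and polynomial approximation. The first $n$ Krylov vectors span the vectors $p(H)|I\rangle$ with $\deg p<n$, so

$$
P_n(t)=\min_{\deg p<n}\sum_E w_E\,|e^{-iEt}-p(E)|^2. \tag{3}
$$

**Lemma 1.** Let $\|H\|\le E_{\max}$ and $0<\epsilon<1$. Let $\mathcal A$ be a set of eigenstates of total weight at least $1-\epsilon$, whose energies differ pairwise by at least $\delta$. Put $\ell=\lceil16E_{\max}^2\delta^{-2}\ln(|\mathcal A|/\sqrt\epsilon)\rceil$. Then $P_n(t)\le10\epsilon$ for all $t$ and all $n>2\ell$.

*Proof.* Let $q(v)=(1-v^2/4E_{\max}^2)^\ell$. For $|v|\le2E_{\max}$ it lies in $[0,1]$, and it is at most $\sqrt\epsilon/|\mathcal A|$ if also $|v|\ge\delta/2$. Take $p(v)=\sum_{E\in\mathcal A}e^{-iEt}q(v-E)$.

Any $v$ is closer than $\delta/2$ to at most one energy in $\mathcal A$. Hence $|p|\le2$ on the spectrum, and $|p(E)-e^{-iEt}|\le\sqrt\epsilon$ on $\mathcal A$. Equation (3) gives $P_n(t)\le\epsilon+9\epsilon$. ∎

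## III. Disordered spin-1/2 chain and its integrals of motion

### A. Model

We consider the open tilted-field Ising chain

$$
H=\frac1W\Big[\sum_{i=1}^{L-1}J_i\sigma^z_i\sigma^z_{i+1}+\sum_{i=1}^Lh_i\sigma^z_i+\sum_{i=1}^L\Gamma_i\sigma^x_i\Big]. \tag{4}
$$

The couplings are independent and uniform, with $h_i\in[-W,W]$ and $J_i,\Gamma_i\in[0,2]$. The prefactor only fixes the unit of time. The mean couplings agree with those of Ref. [9], which takes $J_i\in[0.8,1.2]$ and $\Gamma_i=1$. We take every coupling to be random, as in Refs. [4,5], and this is used in the proof. The initial state $|I\rangle$ is a $\sigma^z$-product state with spins $I_i=\pm1$.

For an interval $X$, let $H_X$ consist of the terms supported in $X$. Let $\operatorname{gap}(X)$ be the smallest spacing between its $2^{|X|}$ eigenvalues.

**Assumption (LLA).** There are constants $C_0\ge1$ and $\nu>0$, independent of $L$ and $W$, such that for every interval $X$ and every $\epsilon>0$,

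$$
\Pr[\operatorname{gap}(X)<\epsilon]\le C_0^{|X|}\epsilon^\nu. \tag{5}
$$

In particular, the spectrum is almost surely simple.

We condition throughout on the signs of the $h_i$, which replaces $C_0$ by at most $2C_0$. Conjugating by $\sigma^x_i$ wherever $h_i<0$ maps $|I\rangle$ to another product state, which we again call $|I\rangle$, and gives

$$
H=\sum_{j=1}^{3L-1}\theta_jO_j,\qquad O_j\in\{\sigma^z_i,\ \gamma^2\sigma^x_i,\ \pm\gamma^2\sigma^z_i\sigma^z_{i+1}\},\qquad\gamma^2=2/W. \tag{6}
$$

The $\theta_j$ are independent and uniform on $[0,1]$. For $W\ge2$ we have $\|O_j\|\le1$ and $\|H\|\le3L$. We denote the support of $O_j$ by $X_j$.

### B. Quasi-local diagonalisation

Reference [5] treats Hamiltonians $\sum_xh_x\sigma^z_x+\sum_X\gamma^{|X|}\xi_XW_X$. Here $h_x$ and $\xi_X$ are independent and uniform on $[0,1]$, and $W_X$ is a fixed Hermitian operator of norm at most one on the interval $X$. Equation (6) has this form, with $W_{\{i\}}=\gamma\sigma^x_i$, $W_{\{i,i+1\}}=\pm\sigma^z_i\sigma^z_{i+1}$ and all other $W_X=0$.

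We use Theorem 1(i,ii) and Corollaries 1 and 3 of Ref. [5]. Under LLA there are constants $\gamma_0,\mu,C>0$ and $a\in(0,1)$, depending only on the LLA constants, such that the following holds for $\gamma<\gamma_0$ and all $L$. Almost surely there is a unitary $U$ for which the vectors $|E_s\rangle=U|s\rangle$, with *labels* $s\in\{\pm1\}^L$, are the eigenstates. There is also a random set of sites $\mathcal R$. With $\langle O\rangle_s=\langle E_s|O|E_s\rangle$, they have three properties.

**(L1)** $\mathcal R$ is the union of the *resonant* intervals. The event that $X$ is resonant depends only on the disorder in $X$. This event, and the event $|X\cap\mathcal R|\ge|X|/2$, each have probability at most $\gamma^{\mu|X|^a}$.

**(L2)** If $O$ is supported in an interval $X$, then each of $UOU^\dagger$ and $U^\dagger OU$ is a sum $\sum_{Y\supseteq X}O_Y$ of operators supported in intervals $Y$, with

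$$
\sum_Y\gamma^{-\mu|Y\setminus(X\cup\mathcal R)|}\,\|O_Y\|\le C\|O\|.
$$

**(L3)** For $x\notin\mathcal R$ and all $s$, $\;|\langle\sigma^z_x\rangle_s-s_x|\le C\gamma^\mu$.

Our small parameter is

$$
\lambda=\gamma^{\mu/100}\le W^{-\mu/400}.
$$

All inequalities below are asserted for $W\ge W_0(C_0,\nu)$ and $L\ge L_0(W)$. An event is called *very likely* if it fails with probability at most $e^{-L^b}$, for some $b>0$ depending only on $C_0$ and $\nu$.

## IV. Scaling of the spread complexity and of the Krylov profile

### A. Result

**Theorem.** Assume LLA. There are positive constants $W_0,\kappa,c_1,c_2,y_0,b$, depending only on $C_0$ and $\nu$, with the following property. Let $W\ge W_0$ and $L\ge L_0(W)$, and fix any $\sigma^z$-product state. With probability at least $1-e^{-L^b}$,

$$
N^{c_2/W^2}\le S_{K,\infty}\le\sup_tS_K(t)\le2N^{W^{-\kappa}}, \tag{7}
$$

and the Krylov tail satisfies

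$$
\sup_tP_n(t)\le n^{-c_1\ln W/\ln(2/y)}\qquad\text{for all } n=N^y \text{ with } W^{-\kappa}\le y\le1, \tag{8}
$$

$$
P_{n,\infty}\ge n^{-12\ln W}\qquad\text{for all } 2\le n\le N^{y_0}. \tag{9}
$$

Equation (7) places the exponent $\ln S_{K,\infty}/\ln N$ strictly between 0 and 1, and between two inverse powers of $W$.

Averaging the failure probability over $I$ and using Markov's inequality gives a statement about a single sample. With probability at least $1-e^{-L^b/2}$, the bounds hold for all but a fraction $e^{-L^b/2}$ of the product states. They therefore hold for almost all of, say, the $N/L$ product states nearest the band centre.

Equations (8) and (9) show that, for fixed $y\le y_0$ and large $W$, the tail at $n=N^y$ is a power of $n$ with exponent of order $\ln W$. The phenomenological profile of Ref. [9] is a stretched exponential with decay length proportional to $S_{K,\infty}$. By Eq. (7), it would give a tail at $n\approx N^{y_0}$ that is doubly exponentially small in $L$, contradicting Eq. (9). That profile therefore cannot describe the far tail. We make no claim about the region where $n/S_{K,\infty}$ stays bounded.

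### B. Reduction to weights and level spacings

Let $n_i=(1-I_i\sigma^z_i)/2$, so that $D=\sum_in_i$ measures the Hamming distance from $I$. For $1\le d\le L$ define

$$
\mathcal A_d=\{|E\rangle:\langle E|D|E\rangle\le d\},\qquad M_d=(eL/d)^d .
$$

Then

$$
|\mathcal A_d|\le M_d. \tag{10}
$$

To see this, let $p_i$ be the expectation of $n_i$ in the uniform mixture of the states in $\mathcal A_d$. This mixture has entropy $\ln|\mathcal A_d|$. By subadditivity the entropy is at most $\sum_ip_i\ln(e/p_i)$, and by concavity and $\sum_ip_i\le d$ this is at most $d\ln(eL/d)$. Observables are used in a related way to bound multifractality in Ref. [10].

Call an integer $d$ *allowed* if $20\lambda L\le d\le L/2$.

**Proposition 1.** Very likely, for every allowed $d$, the total weight outside $\mathcal A_d$ is at most $\lambda^{d/2}$.

**Proposition 2.** Let $R=\lceil2400/\mu\rceil$. Very likely, both of the following hold.

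(a) Every weight is at most $\exp[-L/(2304RW^2)]$.

(b) For every integer $j\le L/9R$ there are $2^j$ disjoint sets of eigenstates, each of total weight at least $W^{-4j}$.

**Proposition 3.** Very likely, for every allowed $d$, the energies in $\mathcal A_d$ differ pairwise by at least $M_d^{-421}$.

*Proof of the theorem.* Given $n=N^y$, set $\rho=10^{-5}y/\ln(2/y)$ and $d=\lfloor\rho L\rfloor$. If $W^{-\kappa}\le y\le1$ and $\kappa<\mu/400$, then $d$ is allowed. Since $\ln(e/\rho)\le20\ln(2/y)$, we have $\ln M_d\le2\times10^{-4}yL$, and hence $M_d^{1000}\le n$.

Apply Lemma 1 to $\mathcal A_d$, with $E_{\max}=3L$, $\epsilon=\lambda^{d/2}$ and $\delta=M_d^{-421}$. The degree $2\ell$ is at most $M_d^{842}$ times a polynomial in $L$. This is less than $n$, because $M_d\ge e^{20\lambda L}$. Thus $\sup_tP_n(t)\le10\lambda^{d/2}\le\lambda^{d/3}$, which gives Eq. (8) with $c_1=10^{-5}\mu/2400$.

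Now choose $\kappa=c_1/6$. Then $\ln(2/y)\le2\kappa\ln W$, so $P_n(t)\le n^{-3}$ for $n\ge N^{W^{-\kappa}}$. Summing in Eq. (1) gives the upper bound in Eq. (7).

For the lower bound, take $n=\lfloor1/(2\max_Ew_E)\rfloor$. Equation (2) gives $P_{n,\infty}\ge1/2$, so $S_{K,\infty}\ge n/2$, and Proposition 2(a) applies.

Finally, let $y_0=1/10R$, let $2\le n\le N^{y_0}$, and put $j=\lfloor\log_2n\rfloor+1$. Any $n$ eigenstates miss one of the $2^j$ sets in Proposition 2(b). Equation (2) then gives $P_{n,\infty}\ge W^{-4j}\ge n^{-12\ln W}$. ∎

## V. Statistics of the eigenstate weights

We work with $\phi=U^\dagger|I\rangle$, so the weights are $|\langle s|\phi\rangle|^2$. The projectors $\tilde n_x=U^\dagger n_xU$ all annihilate $\phi$.

Call a site $x$ *quiet* if $x\notin\mathcal R$ and, for every $r\ge1$, $\mathcal R$ covers at most half of each of $[x+1,x+r]$ and $[x-r,x-1]$. The appendix shows that, very likely, all but $5\lambda L$ sites are quiet. At a quiet site,

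$$
\tilde n_x=n_x+\sum_{Y\ni x}v_Y,\qquad\sum_{Y\ni x}\lambda^{-|Y|}\|v_Y\|\le1, \tag{11}
$$

where $v_Y$ is supported in the interval $Y$.

To prove Eq. (11), note that for $|Y|\ge2$ at least $|Y|/4$ sites of $Y$ lie outside $\{x\}\cup\mathcal R$. So (L2) gives $\sum_{|Y|\ge2}\lambda^{-25|Y|}\|v_Y\|\le C$. For the single-site term, (L3) gives

$$
\|(\tilde n_x-n_x)|s\rangle\|^2=\tfrac12\big(1-s_x\langle\sigma^z_x\rangle_s\big)\le C\lambda^{100}.
$$

Both columns of the $2\times2$ matrix $v_{\{x\}}$ therefore have norm $O(\lambda^{50})$, and Eq. (11) follows.

### A. Concentration near the initial configuration

*Proof of Proposition 1.* For a set $A$ of quiet sites let $n_A=\prod_{x\in A}n_x$. We show by induction on $|A|$ that $\|n_A\phi\|\le\lambda^{|A|}$. Pick $x\in A$. Since $\tilde n_x\phi=0$,

$$
n_A\phi=-\sum_{Y\ni x}n_{(A\cap Y)\setminus\{x\}}\,v_Y\,n_{A\setminus Y}\,\phi .
$$

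By the induction hypothesis and Eq. (11), its norm is at most $\sum_Y\|v_Y\|\lambda^{|A|-|Y|}\le\lambda^{|A|}$.

Let $q=\lceil d/2\rceil\ge10\lambda L$. The labels that differ from $I$ at $q$ or more quiet sites have total weight at most

$$
\binom Lq\lambda^{2q}\le(eL\lambda^2/q)^q\le\lambda^{d/2}.
$$

For any other label, (L3) gives $\langle D\rangle_s\le d/2+5\lambda L+C\lambda^{100}L\le d$. ∎

### B. Spreading over exponentially many eigenstates

*Proof of Proposition 2.* We first show that no eigenstate is fully polarised at a site with $\Gamma_x\ge1$. The terms of $H$ that act on $x$ are $\hat h\sigma^z_x+g\sigma^x_x$, where $g\ge1/W$ and $\hat h$ acts on the neighbours, with $\|\hat h\|\le2$. The identity $\langle[H,\sigma^y_x]\rangle_s=0$ gives

$$
g\,|\langle\sigma^z_x\rangle_s|=|\langle\hat h\sigma^x_x\rangle_s|\le4\langle n_x\rangle_s^{1/2}.
$$

Either $\langle n_x\rangle_s\ge1/4$ or $|\langle\sigma^z_x\rangle_s|\ge1/2$. In both cases

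$$
\langle n_x\rangle_s\ge p_0:=1/(64W^2).
$$

By Hoeffding's inequality, very likely at least $L/3$ sites are quiet and have $\Gamma_x\ge1$. Among them choose $x_1<\dots<x_K$, spaced by at least $3R$, with $K\ge L/9R$. The $j$th *window* consists of the sites within distance $R$ of $x_j$. Let $\Pi_j$ project onto some label pattern on this window.

By Eq. (11), $\tilde n_{x_j}$ is within $\lambda^R\le W^{-6}$ of an operator on the window. Hence $\Pi_j\tilde n_{x_j}\Pi_j\ge(p_0-2W^{-6})\Pi_j$, and so

$$
\|\Pi_j(1-\tilde n_{x_j})\|\le1-p_0/4 .
$$

Put $\phi_j=\Pi_j\cdots\Pi_1\phi$ and $\phi_0=\phi$. Using $\tilde n_{x_{j+1}}\phi=0$ and Eq. (11) at $x_{j+1}$,

$$
\tilde n_{x_{j+1}}\phi_j=\sum_Y[v_Y,\Pi_j\cdots\Pi_1]\phi .
$$

An interval $Y\ni x_{j+1}$ meets the last $i$ of the first $j$ windows, for some $i\ge0$. If $i=0$ its term vanishes. Otherwise $|Y|\ge Ri$, and the term has norm at most $2\|v_Y\|\,\|\phi_{j-i}\|$. For every choice of patterns we thus have

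$$
\|\phi_{j+1}\|\le(1-p_0/4)\|\phi_j\|+2\sum_{i=1}^jW^{-6i}\|\phi_{j-i}\|. \tag{12}
$$

(a) By induction, Eq. (12) gives $\|\phi_j\|\le(1-p_0/8)^j$. Choosing the patterns of a given label $s$ yields $|\langle s|\phi\rangle|^2\le\|\phi_K\|^2\le e^{-p_0K/4}$.

(b) Call a sequence of $j$ patterns *admissible* if $\|\phi_i\|\ge W^{-2}\|\phi_{i-1}\|$ for all $i\le j$. For such a sequence, Eq. (12) gives $\|\phi_{j+1}\|\le(1-p_0/8)\|\phi_j\|$, whichever pattern comes next. There are at most $2^{2R+1}$ next patterns, and the corresponding values of $\|\phi_{j+1}\|^2$ sum to $\|\phi_j\|^2$. The second largest value is therefore at least

$$
2^{-2R-1}(p_0/8)\|\phi_j\|^2\ge W^{-4}\|\phi_j\|^2 .
$$

Every admissible sequence thus has two admissible extensions. This produces $2^j$ sequences of length $j$, each with $\|\phi_j\|^2\ge W^{-4j}$, and they specify disjoint sets of labels. ∎

## VI. Level spacings of the contributing eigenstates

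The proof of Proposition 3 follows Wegner's idea of moving levels by varying a random coupling [11]. The derivative of $E_s-E_{s'}$ with respect to $\theta_j$ is $\langle O_j\rangle_s-\langle O_j\rangle_{s'}$. Imbrie [4] also used the random couplings to move energy differences within a resonant block.

Two difficulties arise for the whole chain. Two labels may differ only inside resonant regions, and in extensively many of them, so that (L3) gives no information on the derivatives. In addition, $U$ need not be continuous in $\theta_j$. Sections VI A and VI B deal with the first difficulty, and Sec. VI C with the second.

### A. Local gaps

Write $X^{+r}$ for the sites of the chain within distance $r$ of $X$. Call an interval *$r$-regular* if

- $\mathcal R$ covers less than half of each subinterval of length $r$, and
- each subinterval $\Delta$ of length at most $200r$ has $\operatorname{gap}(\Delta)\ge\lambda^r$.

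Suppose $O$ is supported in $X$, $\|O\|\le1$, and $X^{+r}$ is $r$-regular. By (L2), both $UOU^\dagger$ and $U^\dagger OU$ are then within

$$
\varepsilon=C\lambda^{50r}
$$

of operators supported in $X^{+r}$. We call these operators their *truncations*.

**Lemma 2.** Let $r\ge2$, let $X$ be an interval with $|X|\le170r$, and let $X^{+6r}$ be $r$-regular. Suppose that $s$ and $s'$ differ somewhere in $X$ and agree on $X^{+3r}\setminus X$. Then

$$
\omega=\sum_{j:\,X_j^{+r}\cap X\ne\emptyset}\theta_j\big(\langle O_j\rangle_s-\langle O_j\rangle_{s'}\big)\qquad\text{satisfies}\qquad|\omega|\ge\lambda^{2r}.
$$

*Proof.* Put $B=X^{+3r}$ and $\Delta=X^{+5r}$. We show that a small $\omega$ would give $H_\Delta$ a nilpotent approximate symmetry, which its gap forbids.

*Step 1: the labels in $B$ are almost conserved by $H_\Delta$.* For $x\in B$ let $\tau_x=U\sigma^z_xU^\dagger$, with truncation $\tau'_x$. Let $\mathcal T$ be the normalised partial trace over the complement of $X^{+(4r+1)}$. It is a contraction, and it fixes $[H_\Delta,\tau_x']$.

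The operator $H-H_\Delta$ acts only on traced sites, so $\mathcal T[H-H_\Delta,\tau_x]=0$. Since $[H,\tau_x]=0$, it follows that $[H_\Delta,\tau'_x]=\mathcal T[H_\Delta,\tau'_x-\tau_x]$. Therefore

$$
\|[H_\Delta,\tau_x]\|\le4\|H_\Delta\|\varepsilon .
$$

*Step 2: an approximate ladder operator.* Let $\mathcal P$ be the product over $x\in B$ of the contractions $Q\mapsto(Q+\sigma^z_xQ\sigma^z_x)/2$. Let $O'_j$ be the truncation of $U^\dagger O_jU$. By Step 1,

$$
U^\dagger H_\Delta U=\sum_{j:\,X_j\subseteq\Delta}\theta_j\,\mathcal PO'_j+O(r^2\varepsilon).
$$

Let $A$ act as $|s_B\rangle\langle s'_B|$ on $B$ and as the identity elsewhere. It is a diagonal projector on $B$ followed by spin flips in $X$, and it satisfies $\|A\|=1$ and $A^2=0$.

If $X_j^{+r}$ misses $X$, then $\mathcal PO'_j$ commutes with both factors of $A$. Otherwise $X_j^{+r}\subseteq B$, so $\mathcal PO'_j$ is diagonal and

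$$
[\mathcal PO'_j,A]=\big(\langle s|O'_j|s\rangle-\langle s'|O'_j|s'\rangle\big)A .
$$

With $\hat A=UAU^\dagger$ we obtain $[H_\Delta,\hat A]=\omega\hat A+O(r^2\varepsilon)$.

*Step 3: use of the gap.* Suppose $|\omega|<\lambda^{2r}$. The truncation $A'$ of $\hat A$ is supported in $\Delta$ and satisfies $\|[H_\Delta,A']\|\le2\lambda^{2r}$. In the eigenbasis of $H_\Delta$, each off-diagonal entry of $A'$ is then at most $2\lambda^r$. Its off-diagonal part has norm at most $2^{200r+1}\lambda^r\le1/10$.

So $\hat A$ is within $1/5$ of a normal operator $Z$. Normality gives $\|Z^2\|=\|Z\|^2\ge16/25$. But $\hat A^2=0$ gives $\|Z^2\|\le2/5+1/25=11/25$, a contradiction. ∎

### B. Local energies identify an eigenstate

Lemma 2 requires the two labels to agree on a buffer on each side of $X$. We produce these buffers by an induction on scales, of the kind used in multiscale analysis [12].

Let $r_k=20^k$ and $m_k=100r_k$. For $x\in\mathbb Z$, the *$k$-box* at $x$ consists of the sites of the chain within distance $m_k$ of $x$. Its *core* consists of those within distance $m_k/2$. For $k\ge1$, its *children* are the $(k-1)$-boxes at $x\pm60r_k$ and $x\pm85r_k$, and they lie inside it. Let $\mathcal R_k$ be the union of the resonant intervals of length at most $m_k$.

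A $0$-box is *good* if it misses $\mathcal R_0$. For $k\ge1$, a $k$-box is *good* if

1. it is $r_k$-regular when $\mathcal R$ is replaced by $\mathcal R_k$;
2. it meets no resonant interval whose length is in $(m_{k-1},m_k]$;
3. it has a good child on each side.

Empty boxes are good. Let $\Omega_k$ be the event that the almost-sure statements of Sec. III hold, the whole chain is $r_k$-regular, no resonant interval is longer than $m_k$, and all $k$-boxes centred in the chain are good. The appendix shows that

$$
\Pr[\Omega_k^{\,c}]\le3L\,\gamma^{\mu'r_k^{a'}} \tag{13}
$$

for constants $\mu',a'>0$.

**Lemma 3.** On $\Omega_k$, for any labels $s\ne s'$ there is a $j$ with $|\langle O_j\rangle_s-\langle O_j\rangle_{s'}|\ge\lambda^{3r_k}$.

*Proof.* Suppose that all these differences are smaller than $\lambda^{3r_k}$. We prove the following by induction on $i\le k$: if an $i$-box is good and meets no resonant interval longer than $m_i$, then $s=s'$ on its core.

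For $i=0$ the box misses $\mathcal R$. The claim follows from (L3), since the $\sigma^z_x$ are among the $O_j$.

For $i\ge1$ put $r=r_i$. By condition 2, the induction hypothesis applies to a good child on each side. The labels therefore agree on the cores of these two children, which have radius $2.5r$.

Let $X$ consist of the sites of the chain strictly between these two cores. It contains the core of the parent, $|X|\le170r$, and the labels agree on $X^{+3r}\setminus X$. The interval $X^{+6r}$ lies in the parent, where $\mathcal R$ and $\mathcal R_i$ coincide, so it is $r$-regular by condition 1.

The sum $\omega$ has at most $600r$ terms, so $|\omega|\le600r\lambda^{3r}<\lambda^{2r}$. Lemma 2 then forces $s=s'$ on $X$, which completes the induction. Taking $i=k$ gives $s=s'$ on the whole chain. ∎

### C. Averaging over one coupling

To compare different disorder realisations without following their labels, we use time-averaged local operators, which serve as integrals of motion in Ref. [13]. Define

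$$
\bar Q=\sum_s\langle Q\rangle_s|E_s\rangle\langle E_s|,\qquad Q_T=\frac1T\int_0^Te^{iHt}Qe^{-iHt}\,dt .
$$

**Lemma 4.** Let $r=r_k\ge\sqrt L$, $T=\lambda^{-9r}$ and $\xi=\lambda^{6r}$. On $\Omega_k$, every $Q$ supported on one site or two adjacent sites, with $\|Q\|\le1$, satisfies $\|Q_T-\bar Q\|\le\xi$.

*Proof.* The truncation $Q'$ of $U^\dagger QU$ is supported in an interval $X$ with $|X|\le2r+2$. It connects only labels that agree outside $X$.

For distinct such labels, $E_s-E_{s'}=\sum_j\theta_j(\langle O_j\rangle_s-\langle O_j\rangle_{s'})$. Each term omitted from $\omega$ is at most $2\varepsilon$ in modulus. Lemma 2 therefore gives

$$
|E_s-E_{s'}|\ge\lambda^{2r}-6L\varepsilon\ge\lambda^{2r}/2 .
$$

The matrix $Q'$ is block diagonal, with blocks of size at most $2^{2r+2}$ and entries of modulus at most 2. Time averaging multiplies each off-diagonal entry by a factor of modulus at most $4/(T\lambda^{2r})$. Hence $\|Q_T-\bar Q\|\le2\varepsilon+2^{2r+5}\lambda^{7r}\le\xi$. ∎

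*Proof of Proposition 3.* Fix an allowed $d$. Let $r=r_k$ be the smallest scale with $\lambda^{-r}\ge M_{d+1}$. Then $r\ge d/\ln(1/\lambda)\ge\sqrt L$, and $\lambda^{-r}<M_{d+1}^{20}$. Take $T$ and $\xi$ from Lemma 4, and set

$$
\eta=\xi/T=\lambda^{15r},\qquad\delta=\eta\xi=\lambda^{21r}\ge M_{d+1}^{-420}\ge M_d^{-421}.
$$

Let $\mathcal F_j$ be the event that $\Omega_k$ holds and that two states in $\mathcal A_d$ have energies closer than $\delta$, with expectations of $O_j$ differing by at least $\lambda^{3r}$. By Lemma 3, any spacing below $\delta$ in $\mathcal A_d$ implies either $\Omega_k^{\,c}$ or one of the $\mathcal F_j$.

Fix $j$ and all random variables except $\theta_j$, and write $O=O_j$. Divide $[0,1]$ into at most $2/\eta$ cells of length at most $\eta$. In each cell that meets $\Omega_k$, choose a reference point in $\Omega_k$ and call its Hamiltonian $H$. The other points of the cell have Hamiltonians $H^u=H+uO$, with $|u|\le\eta$.

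If such a point also lies in $\Omega_k$, Duhamel's formula gives $\|Q^u_T-Q_T\|\le|u|T\le\xi$. Lemma 4, applied at both points, then gives

$$
\|\bar O^u-\bar O\|\le3\xi,\qquad\|\bar D^u-\bar D\|\le3L\xi. \tag{14}
$$

Next we remove the off-diagonal part of the perturbation to first order. Put

$$
G=\frac1T\int_0^T(T-t)\,e^{iHt}Oe^{-iHt}\,dt,\qquad V=e^{-iuG}.
$$

Then $\|G\|\le T/2$ and $\|V-1\|\le\xi/2$. Integration by parts gives $i[H,G]=O_T-O$. Consequently $VHV^\dagger$ is within $u^2T$ of $H+u(O_T-O)$, and $uVOV^\dagger$ is within $u^2T$ of $uO$. Thus

$$
\|VH^uV^\dagger-(H+u\bar O)\|\le2u^2T+|u|\xi\le3\delta. \tag{15}
$$

Let $|E\rangle$ be an eigenstate of $H^u$ with $\langle E|O|E\rangle=o$ and $\langle E|D|E\rangle=d'\le d$. By Eqs. (14) and (15), the unit vector $\psi=V|E\rangle$ satisfies

$$
\|(H+u\bar O-E)\psi\|\le3\delta,\qquad\|(\bar O-o)\psi\|\le4\xi,\qquad\|(\bar D-d')\psi\|\le4L\xi .
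$$

All three operators are diagonal in the eigenbasis of the reference Hamiltonian. For each of them, the labels on which its modulus exceeds twice the stated bound carry at most a quarter of the weight of $\psi$, by Chebyshev's inequality. Some reference label $s$ therefore satisfies

$$
|E_s+u\langle O\rangle_s-E|\le6\delta,\qquad|\langle O\rangle_s-o|\le8\xi,\qquad\langle D\rangle_s\le d+1 .
$$

Suppose that the point $u$ lies in $\mathcal F_j$, and apply this to both of its nearly degenerate states. We obtain labels $s,s'$ in the set $\mathcal A_{d+1}$ of the reference Hamiltonian such that

$$
\big|E_s-E_{s'}+u(\langle O\rangle_s-\langle O\rangle_{s'})\big|\le13\delta,\qquad|\langle O\rangle_s-\langle O\rangle_{s'}|\ge\lambda^{3r}/2 .
$$

For a given pair, this confines $u$ to an interval of length at most $52\lambda^{18r}$. By Eq. (10) there are at most $\lambda^{-2r}$ pairs, and there are at most $2\lambda^{-15r}$ cells. Integrating over the remaining variables gives

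$$
\Pr[\mathcal F_j]\le104\,\lambda^r .
$$

We now sum over $j$, add the bound (13), and sum over the allowed $d$. Since $r\ge\sqrt L$ in every case, the total is at most $e^{-L^b}$ for some $b>0$. ∎

## VII. Concluding remarks

Under limited level attraction, a product state in the strongly disordered chain (4) remains at all times on a vanishing fraction of its Krylov chain, apart from an algebraic tail. Its long-time complexity is nevertheless exponentially large in $L$. The upper bounds used only the nearest-neighbour form of the perturbation. They therefore hold for every nearest-neighbour model in the class of Ref. [5] that satisfies LLA.

The contrast with the ergodic regime follows from Eq. (2). If the weights are delocalised, in the sense that $\sum_Ew_E^2\le C'/N$, then Cauchy–Schwarz gives $1-P_{n,\infty}\le\sqrt{nC'/N}$. Hence $S_{K,\infty}\ge\frac12\lfloor N/4C'\rfloor$, which is linear in $N$.

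The result has three limitations. First, it is conditional on LLA and needs random transverse fields, so it does not cover the exact distribution simulated in Ref. [9]. The threshold $W_0$ is also not explicit.

Second, it concerns typical samples. For the disorder average it gives

$$
\tfrac12N^{c_2/W^2}\le\langle S_{K,\infty}\rangle\le2N^{W^{-\kappa}}+Ne^{-L^b}=o(N).
$$

A power-law upper bound on the average would need exponentially small failure probabilities, whereas (L1) supplies only stretched-exponential ones.

Third, we have bounded $\ln S_{K,\infty}/\ln N$ on both sides, but have not shown that it converges.

## Appendix: Probability estimates

**Quiet sites.** By (L1) applied to single sites, the mean of $|\mathcal R|$ is at most $\lambda^{100}L\le\lambda L/2$. Also by (L1), very likely no resonant interval is longer than $L^{1/3}$. Let $\mathcal R'$ be the union of the resonant intervals of length at most $L^{1/3}$.

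Group the random variables by the left endpoint of their support. There are $L$ independent groups, and changing one of them changes $|\mathcal R'|$ by at most $2L^{1/3}$. McDiarmid's bounded-differences inequality gives

$$
\Pr[|\mathcal R'|>\lambda L]\le\exp(-\lambda^2L^{1/3}/8).
$$

So, very likely, $|\mathcal R|\le\lambda L$.

Now consider the sites $x$ for which more than half of some $[x+1,x+r]$ lies in $\mathcal R$. Take the leftmost such $x$, discard the $r$ sites $[x,x+r-1]$, and repeat. The intervals $[x+1,x+r]$ obtained in this way are disjoint, so at most $2|\mathcal R|$ sites are discarded. The same holds on the left. Hence at most $5|\mathcal R|$ sites are not quiet.

**Good boxes.** By (L1) and LLA, an interval $X$ fails to be $r$-regular with probability at most

$$
|X|\Big[\gamma^{\mu r^a}+200r\,(2C_0)^{200r}\lambda^{\nu r}\Big].
$$

This also bounds the failure of condition 1, since $\mathcal R_k\subseteq\mathcal R$. Condition 2, or goodness when $k=0$, fails with probability at most $3m_k^2\gamma^{\mu r_k^a}$. For small $\gamma$, and uniformly in $k$, the sum of these two bounds for a $k$-box is at most $\gamma^{2\mu'r_k^a}$. Here $\mu'$ depends only on $\mu$ and $\nu$, and we may take $0<\mu'\le\mu/4$.

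Whether the $k$-box at $x$ is good depends only on the disorder within distance $2m_k$ of $x$. Two children on the same side have centres $25r_k>4m_{k-1}$ apart, so they are independent. The supremum $\pi_k$ over $x$ of the probability that a $k$-box is not good therefore satisfies

$$
\pi_0\le\gamma^{2\mu'},\qquad\pi_k\le2\pi_{k-1}^2+\gamma^{2\mu'r_k^a}.
$$

Let $a'=\min(a,1/8)$, so that $20^{a'}\le3/2$. If $\pi_{k-1}\le\gamma^{\mu'r_{k-1}^{a'}}$, then

$$
\pi_k\le3\gamma^{(4/3)\mu'r_k^{a'}}\le\gamma^{\mu'r_k^{a'}},
$$

so this bound holds for all $k$.

The probability that the whole chain is not $r_k$-regular is at most $L\gamma^{\mu'r_k^{a'}}$. The probability of a resonant interval longer than $m_k$ is at most $L\sum_{l>m_k}\gamma^{\mu l^a}\le L\gamma^{\mu'r_k^{a'}}$. Adding these two bounds to $L\pi_k$ proves Eq. (13).
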